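\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\End{\operatorname{End}}
\def\len{\operatorname{len}}
\def\pr{\operatorname{pr}}

\begin{document}

\title{When $F$-sets are automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell and Moosa proved that the $F$-subsets of a finitely generated abelian group are recognised by finite automata, under hypotheses that force the endomorphism $F$ to be expanding. The exact range of this phenomenon is here determined. It is shown that a finitely generated $\mathbb Z[F]$-module has an automatic presentation in which the $F$-sets are regular if and only if $F$ is preperiodic or is annihilated by a nonzero integer polynomial with no root on the unit circle. In the setting of Bell and Moosa, the regular sets of any such presentation are their $F$-automatic sets. The hypothesis of Frobenius invariance is then removed from the application to Mordell-Lang: for an arbitrary finitely generated subgroup $\Gamma$ of a semiabelian variety $G$ over a finite field, a necessary and sufficient condition is given for all the sets $X\cap\Gamma^n$, with $X\subseteq G^n$ closed, to be regular in one automatic presentation.
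\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
The subject of this paper is the extent to which $F$-sets can be recognised by finite automata. These sets were introduced by Moosa and Scanlon~\cite{ms} in order to describe $X\cap\Gamma$, where $X$ is a subvariety of a semiabelian variety over a finite field and $\Gamma$ is a finitely generated subgroup preserved by the Frobenius~$F$. They make sense in any abelian group $\Gamma$ with an endomorphism~$F$. The main theorem of Bell and Moosa~\cite[Theorem~6.9]{bm} is that $F$-sets are $F$-automatic, provided that $\Gamma$ is finitely generated, $F$ is injective, no $F^\delta-1$ is a zero divisor in $\mathbb Z[F]$, and some power of $F$ has a {\em spanning set}. The latter is a finite set of digits in which every element can be expanded. Bell, Ghioca and Moosa~\cite{bgm} and Hawthorne~\cite{thesis} carried the theory over to finitely generated $\mathbb Z[F]$-modules with a spanning set, and Point~\cite{point} studied the resulting automatic structures. The spanning set is a serious restriction. Hawthorne~\cite{hawthorne} proved that on a finitely generated group it exists exactly when all eigenvalues of $F$ have modulus greater than one. This excludes, for instance, every automorphism of $\mathbb Z^n$.

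The question itself needs no spanning set. One can ask whether the elements of $\Gamma$ can be named by words in some way that makes addition and the $F$-sets regular; that is, whether there is a suitable {\em automatic presentation} in the sense of~\cite{kn}. We answer this for every finitely generated $\mathbb Z[F]$-module, with no hypothesis on~$F$. Such a presentation exists if and only if either $F^a=F^b$ for some $a\neq b$, or $f(F)=0$ for some nonzero $f\in\mathbb Z[x]$ with no root on the unit circle. This is Theorem~\ref{main} below. When there is a spanning set, the regular sets of any such presentation turn out to be the $F$-automatic sets (Corollary~\ref{recover}), so the theorem of Bell and Moosa is a special case.

The presentations are constructed in Section~\ref{section-exist}. Expansions in base $F$ are bounded in the directions that $F$ contracts, so we supplement them with expansions in a second base, a polynomial in $F$ that expands precisely those directions. The use of two tracks recalls the folded representations of Frougny and Sakarovitch~\cite{fs}. For a single algebraic base, the importance of conjugates of modulus one is well known; see~\cite{bf, atz, fp}.

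For the converse we have to rule out all presentations, and not only those given by digits. We do so in Sections~\ref{section-orbits} and~\ref{section-recover} by showing that, unless $F$ is preperiodic, regularity of the $F$-sets already forces base-$F$ expansions to be evaluated by an automaton. The proof uses approximate subgroups. Additive combinatorics was brought to bear on automatic presentations by Tsankov~\cite{tsankov}, who applied it to the sets of short words. We apply it to the sets of words having a given prefix.

In Section~\ref{section-ml} we return to Mordell-Lang. The automaticity results of~\cite{bm, bgm} assume that $\Gamma$ is preserved by Frobenius. Without that assumption $X\cap\Gamma$ can be more complicated, and descriptions of it have been given by Ghioca and Yang~\cite{gy}, Ghioca~\cite{ghioca}, and Xie and Yang~\cite{xy}. Theorem~\ref{mlmain} says exactly which finitely generated subgroups $\Gamma$ have an automatic presentation in which every $X\cap\Gamma^n$ is regular. Over a function field of one variable, a power of Frobenius must preserve $\Gamma\otimes\mathbb Q$, apart from one degenerate case. In higher transcendence degree there are further examples, because algebraically independent parts of $\Gamma$ can be read at different speeds.

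\bigskip
\section{$F$-sets and automatic presentations}

\noindent
Until the end of Section~\ref{section-main}, $\Gamma$ is a finitely generated $\mathbb Z[x]$-module on which $x$ acts as the endomorphism~$F$. The action on $\Gamma^n$ is diagonal.

\begin{definition}[$F$-sets~\cite{ms}]
An {\em $F$-cycle} is a set
$$C(\gamma;\delta):=\{\gamma+F^\delta\gamma+\cdots+F^{\ell\delta}\gamma:\ell\geq0\},$$
with $\gamma\in\Gamma$ and $\delta\geq1$. The {\em $F$-subsets} of $\Gamma$ are obtained from singletons, $F$-invariant subgroups and $F$-cycles by forming finite sums and then finite unions.
\end{definition}

When $\Gamma$ has finite rank, the {\em eigenvalues} of $F$ are its complex eigenvalues on $\Gamma\otimes\mathbb Q$.

\begin{definition}
We call $F$ {\em preperiodic} if $F^a=F^b$ for some $a>b\geq0$, and {\em hyperbolic} if $f(F)=0$ for some nonzero $f\in\mathbb Z[x]$ with no root of modulus one.
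\end{definition}

As $\Gamma$ is a noetherian module, its torsion subgroup has finite exponent. So $F$ is hyperbolic if and only if $\Gamma$ has finite rank and no eigenvalue has modulus one.

For a word $w=w_0\cdots w_{N-1}$ with letters in $\Gamma$ we put $[w]_F:=\sum_iF^iw_i$, and for a language $\mathcal L$ we put $[\mathcal L]_F:=\{[w]_F:w\in\mathcal L\}$.

A relation among words is {\em regular} if it is recognised by a finite automaton that reads the words in parallel, after they have been padded on the right to a common length. We arrange that additional padding does not affect acceptance. A function is regular if its graph is. {\em Natural numbers are always written in unary.}

\begin{definition}[Automatic presentation]
An {\em automatic presentation} of an abelian group $A$ is an identification of $A$ with a regular language under which addition is regular. We write $\len(a)$ for the length of the word naming~$a$.
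\end{definition}

A presentation of $A$ induces one of each $A^n$. We will use the following standard facts freely; see~\cite{kn, knrs}.

\begin{fact}
\label{basic}
\begin{itemize}
\item[(a)] Relations that are first-order definable from regular relations are regular. Comparison of lengths, the prefix and length-lexicographic orders, and ``the $n$th letter of $w$ is $a$'' are regular. In particular, a regular equivalence relation has a regular set of representatives.
\item[(b)] A structure given by finitely many regular relations has a decidable theory.
\item[(c)] The length of the value of a regular function exceeds the greatest length of its arguments by at most a constant.
\item[(d)] The regular subsets of $\mathbb N$ are the eventually periodic ones.
\item[(e)] Grouping letters into blocks of a fixed size turns an automatic presentation of $A$ into another one having the same regular subsets of each $A^n$.
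\end{itemize}
\end{fact}

\bigskip
\section{When $F$ is hyperbolic, $F$-sets are automatic}
\label{section-exist}

\noindent
Fix a nonzero $f\in\mathbb Z[x]$ with no root of modulus one, and let $N_0$ be the greatest common divisor of its coefficients. We begin by choosing the second base.

\begin{lemma}
\label{second}
There is $t\in N_0\mathbb Z[x]$ such that, for every complex root $\lambda$ of $f$, the number $t(\lambda)$ is an algebraic integer, $|t(\lambda)|<1$ if $|\lambda|>1$, and $|t(\lambda)|>1$ if $|\lambda|<1$. If all roots of $f$ have modulus greater than one then we may take $t=0$.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_k$ represent the conjugacy classes of roots of $f$, and let $K_i=\mathbb Q(\alpha_i)$. For each archimedean place $\nu$ of $K_i$ choose $\xi_\nu\in\mathcal O_{K_i}$ of modulus greater than one at $\nu$ and less than one at the other archimedean places. Dirichlet's unit theorem provides such an element unless $\nu$ is the only archimedean place, in which case $2$ will do. The image of $\mathbb Z[x]$ spans $\prod_iK_i$ over $\mathbb Q$, so it contains $N\prod_i\mathcal O_{K_i}$ for some $N\geq1$. Hence for each $j$ there is $t\in N_0\mathbb Z[x]$ with $t(\alpha_i)=N_0N\sum_\nu\xi_\nu^j$ for all $i$, the sum being over the archimedean places with $|\alpha_i|_\nu<1$. Take $j$ large.
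\end{proof}

In the next two lemmas $M$ is a finitely generated $\mathbb Z[x]/(f)$-module, and $F$ and $T$ denote the actions of $x$ and $t$. Such a module has a finite filtration whose quotients are of the form $R=\mathbb Z[x]/\mathfrak p$, with $\mathfrak p$ a prime containing $f$. Write $\alpha$ and $\tau$ for the images of $x$ and $t$ in $R$. Then either $R$ is finite, or $R=\mathbb F_p[x]$ with $p\mid N_0$ and so $\tau=0$, or $R=\mathbb Z[\alpha]$ with $\alpha$ a complex root of $f$.

\begin{lemma}
\label{span}
There is a finite $D\subseteq M$ such that $M=[D^*]_F+[D^*]_T$.
\end{lemma}

\begin{proof}
If this holds for a submodule $M'$ and for $M/M'$ then it holds for $M$: lift the digits from the quotient and add expansions digit by digit. It is clear for finite modules and for $\mathbb F_p[x]$. So assume that $M=\mathbb Z[\alpha]$ with $\alpha$ a root of $f$.

{\em Claim: Suppose $\theta$ is an algebraic number of degree $e$ with no conjugate of modulus one. There is $C$ such that every element of $\mathbb Z[\theta]$ has the form $[w]_\theta+\rho$, where the letters of $w$ are integers bounded by $C$, where $\rho\in\sum_{i<e}\mathbb Z\theta^i$, and where $|\sigma\rho|\leq C$ for every complex embedding $\sigma$ with $|\sigma\theta|>1$.}

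Let $g\in\mathbb Z[x]$ be the minimal polynomial of $\theta$, and let $P\in\mathbb Z[x]$. Write the Laurent expansion of $P/g$ on the unit circle as $h_-+h_+$, where $h_-$ collects the terms of negative degree. The coefficients are real and decay exponentially in both directions. The series $gh_-=P-gh_+$ has terms only in degrees $0,\dots,e-1$, so it is a polynomial $P_0$. As $h_-$ converges for $|x|\geq1$, $P_0$ vanishes at the roots of $g$ outside the unit circle. Round the coefficients of $h_+$ to nearest integers, obtaining a polynomial $h$. The integer polynomial
$$P-gh=P_0+g\cdot(h_+-h)$$
takes the value $P(\theta)$ at $\theta$, and the coefficients of $g\cdot(h_+-h)$ are bounded in terms of $g$ alone. The terms of $P-gh$ of degree less than $e$ give $\rho$, and the others give $w$. This proves the Claim.

Given $y\in\mathbb Z[\alpha]$, use the Claim to write $y=[u]_\alpha+\rho$ with $\rho=\sum_{i<\deg\alpha}m_i\alpha^i$. Use it again, with $\theta=\tau$, to write each integer $m_i$ as $[v_i]_\tau+\rho_i$. Then $\rho=[v]_\tau+\rho'$, where the letters of $v$ lie in a fixed finite subset of $M$, and $\rho'=\sum\rho_i\alpha^i$ lies in a fixed finitely generated subgroup. If $|\sigma\alpha|<1$ then $|\sigma\tau|>1$, so $\sigma\rho'$ is bounded independently of $y$. If $|\sigma\alpha|>1$ then $|\sigma\tau|<1$, so $\sigma\rho$ and $\sigma[v]_\tau$ are bounded, and again so is $\sigma\rho'$. Thus $\rho'$ ranges over a finite set, and can be absorbed into the first digit of $u$.
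\end{proof}

Next we show that only finitely many carries occur.

\begin{lemma}
\label{carries}
For each finite $D\subseteq M$ there is a finite $Y\subseteq M$ with the following property. If $u,v\in D^*$ have the same length and $[u]_F+[v]_T\in D$, then $[u']_F\in Y$ and $[v']_T\in Y$ for all suffixes $u'$ of $u$ and $v'$ of $v$.
\end{lemma}

\begin{proof}
Let $N$ be the length of $u$ and $v$, and let $y_n$ and $z_n$ be the values of their suffixes starting at position $n$. So
\begin{equation}
\label{recursion}
y_n=u_n+Fy_{n+1},\qquad z_n=v_n+Tz_{n+1},\qquad y_N=z_N=0.
\end{equation}
Suppose the lemma holds for $M'$ and $M/M'$. Then $y_n=\bar y_n+y_n'$, where $\bar y_n$ lies in a fixed finite set, $y_n'\in M'$, and $\bar y_N=0$. The $y_n'$ are the values of the suffixes of the word with letters $y_n'-Fy_{n+1}'=u_n-\bar y_n+F\bar y_{n+1}$, and these letters lie in a fixed finite subset of $M'$. Treat the $z_n$ in the same way. As $y_0'+z_0'$ also lies in a fixed finite subset of $M'$, the lemma follows for $M$.

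So we may assume that $M=R$ is an infinite domain as above, with global fraction field $K$. Call a place $\nu$ of $K$ {\em small} for $\alpha$ if $|\alpha|_\nu\leq1$, and likewise for~$\tau$. At an archimedean place this forces strict inequality. Hence at a place that is small for one of the two bases, all expansions in that base with digits in $D$ are bounded. By Lemma~\ref{second}, every place is small for $\alpha$ or for $\tau$. If $\nu$ is not small for $\alpha$ then $z_0$ is bounded at $\nu$, hence so is $y_0$, and hence so is
$$y_n=\alpha^{-n}y_0-\sum_{i<n}\alpha^{i-n}u_i.$$
The same holds with the bases exchanged. So $y_n$ and $z_n$ are bounded at every place, independently of $u,v,n$, and the bound is $1$ at all but finitely many places. Only finitely many elements of $K$ satisfy such bounds.
\end{proof}

\begin{theorem}
\label{exist}
Suppose $F$ is hyperbolic or preperiodic. Then $\Gamma$ has an automatic presentation in which every $F$-subset of every $\Gamma^n$ is regular.
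\end{theorem}

\begin{proof}
Suppose first that $f(F)=0$ with $f$ as above. Call $[u]_F+[v]_T$ the {\em value} of the pair of words $(u,v)$. For any finite $D\subseteq\Gamma^n$ containing $0$, the pairs in $(D\times D)^*$ of value zero form a regular language. Indeed, by Lemma~\ref{carries} a nondeterministic automaton can guess the $y_i$ and $z_i$, and verify~(\ref{recursion}) together with $y_0+z_0=0$. Subtracting digit by digit, we see that equality of values is a regular relation between pairs over any two finite digit sets.

Choose $D\subseteq\Gamma$ as in Lemma~\ref{span}, with $0\in D$, and name each element of $\Gamma$ by the least word in $(D\times D)^*$ having that value. By the previous paragraph, for any finite $D'\subseteq\Gamma^n$, the set of values of a regular language over $D'\times D'$ is a regular subset of $\Gamma^n$. An $F$-invariant subgroup of $\Gamma^n$ is a finitely generated $\mathbb Z[x]/(f)$-module, so it is regular by Lemma~\ref{span}. This includes the graph of addition. The cycle $C(\gamma;\delta)=[(\gamma0^{\delta-1})^*\gamma]_F$ is regular too. Finite sums and unions preserve regularity.

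If $F$ is preperiodic then $\Gamma$ is a finitely generated group, and each cycle is a finite union of sets $\gamma+\mathbb N\eta$. On writing $\Gamma$ as a product of cyclic groups, all $F$-sets become definable in $(\mathbb Z,+,<)$. So binary notation gives the required presentation.
\end{proof}

\bigskip
\section{Regular orbits}
\label{section-orbits}

\noindent
We now start on the converse. Let $A$ be an abelian group with an automatic presentation, and fix an integer $c\geq1$ with $\len(a+b)\leq\max(\len a,\len b)+c$. A sum of $N\geq1$ elements of length at most $n$ then has length at most $n+c\lceil\log_2N\rceil$.

Given an endomorphism $\Phi$ of $A$, call $\gamma\in A$ {\em fast} if there is an element $\alpha$ of a field with an absolute value such that $|\alpha|>1$, and $P(\Phi)\gamma=0$ implies $P(\alpha)=0$ for all $P\in\mathbb Z[x]$.

\begin{lemma}
\label{thin}
If $\gamma$ is fast then the $\Phi^m\gamma$ are distinct, and only $O(n)$ of them have length at most $n$.
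\end{lemma}

\begin{proof}
They are distinct because the $\alpha^m$ are. Choose $k$ with $|\alpha|^k>2$. If $N$ of them have length at most $n$, then at least $N/k$ of these have exponents in a single class modulo $k$. The corresponding powers of $\alpha$ have distinct subset sums, hence so do these elements of $A$. We obtain $2^{N/k}$ words of length at most $n+c\log_2N+O(1)$, so $N=O(n)$.
\end{proof}

\begin{lemma}
\label{clock}
Suppose $Y\subseteq A$ is regular and has $O(n)$ elements of length at most $n$. Suppose $s$ is a regular injective partial function from $Y$ to $Y$, and $y_0,y_1,\dots$ are distinct elements of $Y$ with $s(y_j)=y_{j+1}$. Then for some $r,p\geq1$ the function $pn\mapsto y_{rn}$ is regular.
\end{lemma}

\begin{proof}
Let $a_n$ be the number of elements of $Y$ of length $n$. The rational function $\sum a_nz^n$ is $O(1/(1-|z|))$ in the open unit disc. So it has no poles there, and at most simple poles on the unit circle. Hence $(a_n)$ is bounded. We can therefore code $y\in Y$, in a regular way, by the pair $(m,i)$, where $m=\len y$ and $i$ is the lexicographic rank of $y$ among the elements of $Y$ of that length.

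As $s$ and its inverse are regular, $s$ changes lengths by a bounded amount. For fixed $i,i',e$ the set of $m$ with $s(m,i)=(m+e,i')$ is eventually periodic. So there are $m_0,p_0\geq1$ such that $s(m,i)=(m',i')$ and $m\geq m_0$ imply $s(m+p_0,i)=(m'+p_0,i')$. Since $\len y_j\to\infty$, we can find $a<b$ such that $\len y_j\geq m_0$ for all $j\geq a$, and such that in terms of codes $y_b=y_a+(p,0)$, with $p$ a positive multiple of $p_0$. Put $r=b-a$. By induction $y_{j+r}=y_j+(p,0)$ for all $j\geq a$. So for large $n$ the code of $y_{rn}$ is $(pn+e,i)$ with $e$ and $i$ constant.
\end{proof}

\begin{proposition}
\label{orbits}
Suppose $F$ is not preperiodic, and $\Gamma$ has an automatic presentation in which every $F$-cycle is regular. Then $\Gamma$ has finite rank, no eigenvalue of $F$ is a root of unity, and there are $r,p\geq1$ such that $pn\mapsto F^{rn}\gamma$ is regular for every $\gamma\in\Gamma$.
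\end{proposition}

\begin{proof}
{\em Step 1: $\Gamma$ has finite rank.} This is a counting argument from~\cite{knrs}. If $\gamma_1,\dots,\gamma_d$ are independent, then the $2^{dm}$ elements $\sum j_i\gamma_i$ with $0\leq j_i<2^m$ have length at most $cm+O(1)$. Letting $m\to\infty$ bounds $d$ in terms of the presentation.

{\em Step 2: Some $\gamma_0\in\Gamma$ has as annihilator a prime $\mathfrak p$ such that the image $\alpha$ of $x$ in $\mathbb Z[x]/\mathfrak p$ is neither zero nor a root of unity.} Otherwise, for some $r\geq1$, every associated prime of $\Gamma$ contains $x(x^r-1)$. Then $F^k(F^r-1)^k=0$ for some $k$, and $\Gamma$ is a finitely generated group. If $F^k(F^r-1)$ vanished on $\Gamma\otimes\mathbb Q$ then every orbit would be finite and $F$ would be preperiodic. So $F^r$ has a nontrivial Jordan block with eigenvalue $1$, and there is $\gamma\in\Gamma$ such that $\eta:=F^r\gamma-\gamma$ has infinite order and is fixed by $F^r$. Note that $\gamma$ and $\eta$ are independent. The elements
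$$c_\ell:=\sum_{i<\ell}F^{ri}\gamma=\ell\gamma+\binom{\ell}{2}\eta\qquad(\ell\geq0)$$
form a regular set, as does $\mathbb Z\eta=\{0\}\cup C(\eta;r)\cup C(-\eta;r)$. Now
\begin{align*}
\ell+m=n&\iff c_\ell+c_m-c_n\in\mathbb Z\eta,\\
m=\ell^2&\iff c_{m+1}-c_m-\gamma=c_{2\ell}-2c_\ell.
\end{align*}
By Fact~\ref{basic}(b) the theory of $(\mathbb N,+,\times)$ is decidable, a contradiction.

By Step~1, $\mathfrak p\neq0$. So $\alpha$ is either an algebraic number or transcendental over a finite field. In both cases, using Kronecker's theorem in the first, there is an absolute value with $|\alpha|>1$. Thus $\gamma_0$ is fast. Put $\Gamma_0=\mathbb Z[F]\gamma_0\cong\mathbb Z[x]/\mathfrak p$.

{\em Step 3: No eigenvalue is a root of unity.} Otherwise some $\gamma_1$ of infinite order is fixed by some $F^r$. As $F^r-1$ is injective on $\Gamma_0$, we have $\mathbb Z\gamma_1\cap\Gamma_0=0$. So the regular relation
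$$y\in C(\gamma_1;r),\qquad z\in C(\gamma_0;r),\qquad y+z\in C(\gamma_0+\gamma_1;r)$$
is the graph of $\ell\gamma_1\mapsto\sum_{i<\ell}F^{ri}\gamma_0$, for $\ell\geq1$. Since $\len(\ell\gamma_1)=O(\log\ell)$, taking differences gives $\len(F^{r\ell}\gamma_0)=O(\log\ell)$. This contradicts Lemma~\ref{thin}.

{\em Step 4: For each $\gamma\in\Gamma$ the function $F^n\gamma_0\mapsto F^n\gamma$ is regular.} Every orbit of every power of $F$ is regular, since
$$\{F^{\delta n}\beta:n\geq0\}=\{\beta\}\cup\big(\beta+C(F^\delta\beta-\beta;\delta)\big).$$
This settles the case when $\gamma$ has finite orbit, so assume that the $F^n\gamma$ are distinct. We claim that $a-b$ is bounded on the solutions $(a,b,e)\in\mathbb N^3$ of
\begin{equation}
\label{three}
F^a\gamma_0+F^b\gamma=F^e(\gamma_0+\gamma).
\end{equation}
If $b=e$ then $a=e$. If there is a solution with $b\neq e$, put $h=x^b-x^e$. Then $h(\alpha)\neq0$, and $h(F)\gamma$ is a nonzero element of $\Gamma_0$. Applying $h(F)$, we see that every solution of~(\ref{three}) satisfies $\alpha^a+\lambda\alpha^b=(1+\lambda)\alpha^e$, for one fixed $\lambda\neq0$ in the fraction field of $\mathbb Z[x]/\mathfrak p$. If $\lambda=-1$ then $a=b$. Otherwise the two largest of the three terms have absolute values within a factor of $2$ of each other. So the difference of their exponents is bounded, and by the equation it determines the other differences. This proves the claim.

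Choose $\delta$ larger than all these $|a-b|$. Then $a=b$ if and only if $a\equiv b$ modulo $\delta$ and $F^a\gamma_0+F^b\gamma$ is in the orbit of $\gamma_0+\gamma$. This is a regular condition on the pair $(F^a\gamma_0,F^b\gamma)$, which completes Step~4.

Taking $\gamma=F\gamma_0$, we see that Lemma~\ref{clock} applies to the orbit of $\gamma_0$. So some function $pn\mapsto F^{rn}\gamma_0$ is regular. Compose it with the functions of Step~4.
\end{proof}

\bigskip
\section{Recovering expansions from orbits}
\label{section-recover}

\noindent
Our aim in this section is to pass from the regularity of individual orbits to that of arbitrary expansions. We write $H^{+k}$ for the $k$-fold sumset of $H$. The first lemma is a form of Schreiber's theorem on approximate subgroups~\cite{schreiber, fish}; we include a proof.

\begin{lemma}
\label{model}
Suppose an abelian group $M$ is generated by a symmetric set $B$ containing $0$, and $B+B\subseteq B+X$ with $X$ finite. Then there is a homomorphism $\psi$ from $M$ to a finite-dimensional real vector space such that $\psi(B)$ is bounded, and every set with bounded image is covered by finitely many translates of $B$.
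\end{lemma}

\begin{proof}
Let $\pi:\mathbb Z^X\to M$ be the natural homomorphism, so that $M=\pi(\mathbb Z^X)+B$. The set $L=\pi^{-1}(B)$ is symmetric and contains $0$, and every point of $\pi^{-1}(B^{+k})$ is within euclidean distance $k-1$ of $L$. Let $U$ be the space of those $u\in\mathbb R^X$ for which $\langle u,\cdot\rangle$ is bounded on $L$, and let $\pr$ be the orthogonal projection onto $U$. So $\pr(L)$ is bounded.

We claim that a bound on $\pr(y)$ gives a bound on the distance from $y$ to $L$. For each unit vector $u\in U^\perp$ there is $e\in L$ with $\langle u,e\rangle>3$. By compactness, finitely many such $e$ serve for all unit vectors close to $U^\perp$. Let $e_0$ be a point of $L$ nearest to $y$, and put $z=y-e_0$. As $\pr(z)$ is bounded, if $|z|$ is large then $z/|z|$ is close to $U^\perp$, and one of these finitely many $e$ satisfies
$$|z-e|^2\leq|z|^2-6|z|+|e|^2<(|z|-2)^2.$$
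But $e_0+e$ is within distance $1$ of $L$, contrary to the choice of $e_0$. The claim follows.

For $\gamma\in M$ choose $v(\gamma)\in\mathbb Z^X$ with $\gamma-\pi v(\gamma)\in B$, taking $v=0$ on $B$. Then $v(\gamma)+v(\gamma')-v(\gamma+\gamma')\in\pi^{-1}(B^{+3})$, so $\pr\circ v$ is additive up to a bounded error. Hence $\psi(\gamma):=\lim_j2^{-j}\pr v(2^j\gamma)$ is a homomorphism at bounded distance from $\pr\circ v$. If $\psi(\gamma)$ is bounded then, by the claim, $v(\gamma)\in L+u$ with $u$ in a fixed finite subset of $\mathbb Z^X$. So $\gamma\in\pi(u)+X+B$.
\end{proof}

Now let $A$ be an abelian group with an automatic presentation. Say that two elements are in the same {\em $n$-class} if their padded names have the same first $n$ letters. A family $(H_n)$ of subsets of $A$ is {\em regular} if $\{(n,a):a\in H_n\}$ is.

\begin{lemma}
\label{classes}
There are an integer $Q$ and a regular family $(H_n)$ of symmetric sets containing $0$, such that every $n$-class is covered by $Q$ translates of $H_n$, and every translate of $H_n^{+k}$ meets at most $Q^{2k}$ of the $n$-classes.
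\end{lemma}

\begin{proof}
Let $Q$ bound the number of states of deterministic automata for $x+y=z$ and $x-y=z$. If $C$ and $C'$ are $n$-classes then each of $C\pm C'$ meets at most $Q$ of the $n$-classes. Indeed, suppose two accepted triples $(x,y,z)$ and $(x',y',z')$, with $x,x'\in C$ and $y,y'\in C'$, lead to the same state after $n$ letters. The first $n$ letters of the former followed by the rest of the latter make an accepted triple $(x',y',z'')$. So $z''=z'$, and $z$ and $z'$ are in the same $n$-class.

Since $A$ is abelian, it carries a translation invariant finitely additive probability measure $\mu$ defined on all subsets. Let $C_0$ be an $n$-class of largest measure; this is positive as there are only finitely many $n$-classes. For any $n$-class $C$ we have $\mu(C+C_0)\leq Q\mu(C_0)$. As in Ruzsa's covering lemma, a maximal $X\subseteq C$ for which the sets $x+C_0$, $x\in X$, are disjoint has at most $Q$ elements, and $C\subseteq X+C_0-C_0$.

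So there is an $n$-class $C_0$ such that every $n$-class is covered by $Q$ translates of $C_0-C_0$. Take the one with lexicographically least prefix, and set $H_n=C_0-C_0$. This is a first-order definition. The last assertion follows by applying the first paragraph $2k$ times.
\end{proof}

\begin{lemma}
\label{periodic}
Suppose $g:\mathbb N\to A$ is regular. Then there are $m_0,p\geq1$ such that $g(m)$ and $g(m+p)$ are in the same $n$-class whenever $m\geq n+m_0$.
\end{lemma}

\begin{proof}
Take a deterministic automaton for the graph of $g$. Let $J_k$ be the set of states from which it accepts some word whose first track is the unary numeral $k$ followed by padding. As $J_k$ determines $J_{k+1}$, there are $m_0,p$ with $J_{k+p}=J_k$ for $k\geq m_0$. If $m\geq n+m_0$, the state reached after $n$ letters of $(m,g(m))$ lies in $J_{m-n}=J_{m+p-n}$. So these $n$ letters also begin $(m+p,g(m+p))$.
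\end{proof}

For the rest of the section we fix a subgroup $M\leq A$ with an endomorphism $\Phi$, and a finite set $D\subseteq M$ containing $0$. We assume:
\begin{itemize}
\item[($*$)] $M$ is a finitely generated $\mathbb Z[\Phi]$-module of finite rank, no eigenvalue of $\Phi$ is a root of unity, and $n\mapsto\Phi^n\beta$ is regular for each $\beta\in M$.
\end{itemize}

\begin{lemma}
\label{limit}
Suppose $\mathcal U$ is an ultrafilter on $\mathbb N$, and let
$$B=\{\beta\in M:\Phi^n\beta\in H_n^{+2}\text{ for $\mathcal U$-almost all }n\}.$$
Then $[D^*]_\Phi\subseteq Y+B$ for some finite $Y\subseteq M$.
\end{lemma}

\begin{proof}
The set $B$ is symmetric and contains $0$. Suppose $S\subseteq M$ is such that, for each finite $S_0\subseteq S$ and $\mathcal U$-almost all $n$, the set $\Phi^nS_0$ is covered by $K$ translates of $H_n$. Then among any $K+1$ elements of $S$ there are two whose difference is in $B$. By taking a maximal subset with no such pair, we see that $S$ is covered by $K$ translates of~$B$.

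We apply this twice. By Lemma~\ref{classes}, $H_n^{+4}$ is covered by $Q^9$ translates of $H_n$, so $B+B$ is covered by finitely many translates of $B$. By Lemma~\ref{periodic}, for each $\beta\in M$ there are $m_0,p$ such that
\begin{equation}
\label{cover}
\{\Phi^m\beta:m\geq m_0,\ m\equiv i\bmod p\}\ \text{ is covered by $Q$ translates of $B$,}
\end{equation}
for each $i$. What matters here is that $Q$ does not depend on $\beta$.

In particular, every orbit is covered by finitely many translates of $B$. So for a suitable finite symmetric set $X_0$ containing $0$, the set $B+X_0$ generates $M$ as a group. Lemma~\ref{model} applies to it, and gives a homomorphism $\psi$. It suffices to show that $\psi(\Phi^m\gamma)$ tends to zero exponentially for each $\gamma\in M$, for then $\psi$ is bounded on $[D^*]_\Phi$.

Let $v_m$ be a co-ordinate of $\psi(\Phi^m\gamma)$. This is a linear recurrence sequence whose minimal polynomial $g$ divides the characteristic polynomial of $\Phi$. Suppose $g=(x-\theta)\sum_{i<e}h_ix^i$ with $|\theta|\geq1$. By minimality, $\sum_ih_iv_{m+i}=a\theta^m$ for some $a\neq0$. Apply~(\ref{cover}) to $\beta=j\gamma$, with $j$ a large integer. For $m$ in some infinite arithmetic progression, each $v_{m+i}$ is confined to $Q$ intervals of length $O(1/j)$. So $a\theta^m$ is confined to $Q^e$ discs of radius $O(1/j)$, the implied constants being independent of $j$. If $|\theta|>1$ this is absurd. If $|\theta|=1$ then, as $\theta$ is not a root of unity, these $a\theta^m$ are dense in a circle of radius $|a|$, which is impossible for large $j$. So all roots of $g$ have modulus less than one.
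\end{proof}

\begin{lemma}
\label{tails}
There are an integer $K$ and a regular family $(Z_n)$ such that each set $a-Z_n$, with $a\in A$, meets at most $K$ of the $n$-classes, and such that each $\beta\in[D^*]_\Phi$ satisfies $\Phi^n\beta\in Z_n$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Let $Y_1\subseteq Y_2\subseteq\cdots$ be finite sets with union $M$. The sets
$$N(\beta,k):=\{n:\Phi^n\beta\in\Phi^nY_k+H_n^{+2}\}$$
are regular, hence eventually periodic. We claim that for some $k$ and some infinite arithmetic progression $P$, the set $P\setminus N(\beta,k)$ is finite for every $\beta\in[D^*]_\Phi$. If not, we can recursively choose progressions $P_1\supseteq P_2\supseteq\cdots$ and $\beta_k\in[D^*]_\Phi$ with $P_k\cap N(\beta_k,k)=\emptyset$. An ultrafilter containing all the $P_k$ then contradicts Lemma~\ref{limit}.

Let $n'$ be the least element of $P$ with $n'\geq n$, and put
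$$Z_n=\sum_{n\leq i<n'}\Phi^iD+\Phi^{n'}Y_k+H_{n'}^{+2}.$$
Since $n'-n$ is bounded, this family is regular, and $a-Z_n$ is a union of boundedly many translates of $H_{n'}^{+2}$. So it meets boundedly many $n'$-classes, and hence boundedly many $n$-classes. Finally, given $w\in D^*$, we have $\Phi^n[w]_\Phi\in\sum_{n\leq i<n'}\Phi^iD+\Phi^{n'}[w']_\Phi$ for one of the finitely many suffixes $w'$ of $w$. This lies in $Z_n$ when $n$ is large.
\end{proof}

\begin{proposition}
\label{evaluate}
Under assumption~$(*)$, the function $w\mapsto[w]_\Phi$ from $D^*$ to $A$ is regular.
\end{proposition}

\begin{proof}
First, there is $C$ such that $\len[w]_\Phi\leq n+C$ for all $w\in D^*$ of length $n$. Indeed, let $c$ be as in Section~\ref{section-orbits}. By~($*$) there is $c_1$ with $\len(\Phi^id)\leq i+c_1$ for all $i$ and all $d\in D$. If $n\geq c$, the sum of the last $c$ terms of $[w]_\Phi$ has length at most $n+c_1+c^2$. So by induction
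$$\len[w]_\Phi\leq\max(n-c+C,\ n+c_1+c^2)+c\leq n+C,$$
provided that $C\geq c_1+c^2+c$ and $C$ is large enough for the words of length less than~$c$.

For $a\in A$ let
$$Y(a,n):=\{y\in\{0\}\cup(a-Z_n):\len y\leq n+C\}.$$
An $n$-class contains boundedly many elements of length at most $n+C$. So, by Lemma~\ref{tails}, the size of $Y(a,n)$ is bounded independently of $a$ and $n$. Given $w\in D^*$ of length $N$, say that $(w,a)$ is {\em certified} if there are $y_n\in Y(a,n)$, for $0\leq n\leq N$, with
$$y_0=0,\qquad y_{n+1}=y_n+\Phi^nw_n,\qquad y_N=a.$$
The sequence $(y_n)$ can be specified by a single word over a fixed alphabet, whose $n$th letter is the length-lexicographic rank of $y_n$ in $Y(a,n)$. The displayed conditions are first-order in that word, $w$ and $a$. So the certified pairs form a regular relation, and it is contained in the graph of $w\mapsto[w]_\Phi$. Let $\mathcal L\subseteq D^*$ be its domain.

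For each $w$ we have $0^mw\in\mathcal L$ for all large $m$. To see this, let $a=[0^mw]_\Phi$ and let the $y_n$ be the partial sums. If $n\leq m$ then $y_n=0$. If $n>m$ then $a-y_n=\Phi^n[w']_\Phi$ for a suffix $w'$ of $w$, and this is in $Z_n$ once $m$ is large.

Suppose $\mathcal L$ is recognised by a deterministic automaton with $\ell$ states. The state reached on $0^\ell$ is reached on $0^m$ for infinitely many $m$. Hence $0^\ell D^*\subseteq\mathcal L$, and evaluation is regular on $0^\ell D^*$. The first $\ell$ letters of an arbitrary word contribute one of finitely many constants, so evaluation is regular on $D^*$.
\end{proof}

\bigskip
\section{The characterisation}
\label{section-main}

\noindent
Putting the last two sections together, we find that the $F$-cycles determine how a presentation treats base-$F$ expansions.

\begin{proposition}
\label{rigid}
Suppose $F$ is not preperiodic, and $\Gamma$ has an automatic presentation in which every $F$-cycle is regular. Let $D\subseteq\Gamma^n$ be finite and contain $0$.
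\begin{itemize}
\item[(a)] If $S\subseteq\Gamma^n$ is regular then so is the language $\{w\in D^*:[w]_F\in S\}$.
\item[(b)] If $\mathcal L\subseteq D^*$ is regular then so is $[\mathcal L]_F$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $r$ and $p$ from Proposition~\ref{orbits}, and group the letters of the presentation into blocks of size $p$. Then~($*$) holds for $M=A=\Gamma^n$ and $\Phi=F^r$. By Proposition~\ref{evaluate}, evaluation in base $F^r$ is regular on words over $D'=D+FD+\cdots+F^{r-1}D$. Consider the map $D^*\to(D')^*$ that pads with zeros and then evaluates each block of $r$ letters in base $F$. It is computed by a finite transducer, so both images and preimages of regular languages under it are regular. This gives (a) and~(b).
\end{proof}

The remaining ingredient is close to results in~\cite{bf, fp}. We give a direct proof of the version we need.

\begin{lemma}
\label{circle}
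Suppose $\theta$ is an algebraic number of modulus one. For some $B$, the language of words $w$ over $\{-B,\dots,B\}$ with $[w]_\theta=0$ is not regular.
\end{lemma}

\begin{proof}
Let $f=\sum_{i\leq e}f_ix^i\in\mathbb Z[x]$ be the minimal polynomial of $\theta$. Given $N$, put $a_m=\max(0,\min(m,N-m))$ for $m\in\mathbb Z$. Let $h_m$ be an integer nearest to $a_m\operatorname{Re}\theta^m$, and let $h=\sum h_mx^m\in\mathbb Z[x]$. Since $|a_{m+1}-a_m|\leq1$ and $f(\theta^{-1})=f(\bar\theta)=0$, the coefficient
$$\sum_if_ih_{n-i}=a_n\operatorname{Re}\big(\theta^nf(\theta^{-1})\big)+O(1)$$
of $x^n$ in $fh$ is bounded by some $B$ independent of $n$ and $N$. So the coefficients of $fh$ form a word in our language.

Suppose the language is regular. In an accepted word, the state reached after a prefix determines the value at $\theta$ of the remaining suffix, because two suffixes completing the same prefix have the same value. So these values form a finite set. Now fix $n\geq1$ and write $f\sum_{m<n}h_mx^m=P+x^nR$ with $\deg P<n$. Then $\deg R<e$, and the suffix of $fh$ starting at position $n$ has value $R(\theta)$. Hence there are finitely many possibilities for $R$. But the coefficient of $x^{e-1}$ in $R$ is $f_eh_{n-1}$, and this is unbounded as $n$ and $N$ vary, since $\operatorname{Re}\theta^m\geq\frac12$ for infinitely many~$m$.
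\end{proof}

\begin{theorem}
\label{main}
Suppose $\Gamma$ is an abelian group with an endomorphism $F$, and $\Gamma$ is finitely generated as a $\mathbb Z[F]$-module. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has an automatic presentation in which every $F$-subset of every $\Gamma^n$ is regular.
\item $\Gamma$ has an automatic presentation in which every $F$-cycle of $\Gamma$ is regular.
\item $F$ is hyperbolic or preperiodic.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{exist} says that (3) implies (1), and clearly (1) implies (2). Assume (2), and suppose $F$ is not preperiodic. By Proposition~\ref{orbits}, $\Gamma$ has finite rank. Suppose $F$ has an eigenvalue $\theta$ of modulus one, with primitive minimal polynomial $f$. Then some $\gamma\in\Gamma$ of infinite order is killed by $f(F)$, and so $P(F)\gamma=0$ if and only if $P(\theta)=0$, for $P\in\mathbb Z[x]$. Proposition~\ref{rigid}(a), with $S=\{0\}$ and $D=\{j\gamma:|j|\leq B\}$, now contradicts Lemma~\ref{circle}. So $F$ is hyperbolic.
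\end{proof}

\begin{example}
The conditions hold for the companion matrix of $x^4-x-1$ acting on $\mathbb Z^4$, although no power of it has a spanning set. They fail for the companion matrix of the Salem polynomial $x^4-x^3-x^2-x+1$. They also fail for $\operatorname{diag}(1,2)$ on $\mathbb Z^2$, although they hold for each factor.
\end{example}

We can now compare with the notion in~\cite{bm}. There, $S\subseteq\Gamma$ is {\em $F$-automatic} if $\{w\in\Sigma^*:[w]_{F^r}\in S\}$ is regular for some $r>0$ and some $F^r$-spanning set $\Sigma$. Such a set is finite, contains $0$, and satisfies $[\Sigma^*]_{F^r}=\Gamma$.

\begin{corollary}
\label{recover}
Suppose $\Gamma$ is a finitely generated group, $F$ is injective, and an $F^r$-spanning set exists for some $r>0$. Then $\Gamma$ has an automatic presentation in which all $F$-subsets are regular, and in every such presentation the regular subsets of $\Gamma$ are exactly the $F$-automatic ones.
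\end{corollary}

\begin{proof}
We may assume $\Gamma$ is infinite. By~\cite[Theorem~3.12]{hawthorne} all eigenvalues of $F$ have modulus greater than one. So $F$ is hyperbolic and not preperiodic. Apply Theorem~\ref{main}, and then Proposition~\ref{rigid} to $F^r$ with $D$ any $F^r$-spanning set.
\end{proof}

\bigskip
\section{Isotrivial Mordell-Lang without $F$-invariance}
\label{section-ml}

\noindent
Now let $G$ be a semiabelian variety over $\mathbb F_q$ with Frobenius $F$. Let $\Omega$ be an algebraically closed field containing $k:=\mathbb F_q^{\operatorname{alg}}$, and let $\Gamma\leq G(\Omega)$ be any finitely generated subgroup. By a {\em trace} on $\Gamma$ we mean a set $X\cap\Gamma^n$, with $X\subseteq G^n$ closed and defined over $\Omega$.

We recall some standard facts. The torsion subgroup of $G(\Omega)$ is $G(k)$. Over $k$, $G$ is isogenous to the product of a torus and an abelian variety. Every algebraic subgroup of $G^n$ is defined over $k$, and every connected one is the image of some $\phi\in\End(G^n)$ with $\phi^2=m\phi$ for some $m\geq1$. The ring $\End(G)$ is finitely generated as a group. By Weil, $F$ satisfies a monic integer polynomial whose roots have modulus at least $\sqrt q$. Replacing $q$ by a power, we assume that $F$ is central in $\End(G)$.

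Put $E=\End(G)\otimes\mathbb Q$. Let $V=\Gamma\otimes\mathbb Q$, viewed inside the $E$-module $G(\Omega)/G(k)$, and let $W=EV$. Fix $N\geq1$ such that $\Lambda:=N\End(G)\Gamma$ is torsion-free. This is a finitely generated subgroup of $G(\Omega)$, which we also regard as a lattice in $W$. A point of $G^n(\Omega)$ {\em lies over} a submodule $W'\subseteq W$ if the images of its co-ordinates are in $W'$. For $y\in G^n(\Omega)$ let $Z(y)$ be the smallest closed subvariety over $k$ containing~$y$.

\begin{definition}
Submodules $W_0,\dots,W_s$ of $W$ are {\em independent} if the fields $k(y_i)$ are algebraically independent over $k$ whenever each $y_i$ lies over $W_i$. A submodule is {\em linear} if $Z(y)$ is a coset of an algebraic subgroup for every $y$ lying over it.
\end{definition}

If $y$ and $y'$ are algebraically independent then $Z(y+y')=\overline{Z(y)+Z(y')}$. So a sum of independent linear submodules is linear. If $Z(y)$ is a subgroup then the co-ordinates of $y$ generate a linear submodule, since any point lying over that submodule has a nonzero multiple that is a homomorphic image of $y$.

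Note also that if $Z(y)$ is defined over $\mathbb F_{q^\delta}$, then the $F^\delta$-orbit of $y$ is dense in it. Indeed, the closure $Y$ of the orbit satisfies $F^\delta Y\subseteq Y$. Equality holds because $F$ is a homeomorphism of a noetherian space. So $Y$ is defined over $\mathbb F_{q^\delta}$.

\begin{fact}[{Isotrivial Mordell-Lang~\cite[Theorem~7.8, Remark~7.11]{ms}}]
\label{ml}
If $\Delta\leq G(\Omega)$ is finitely generated and $F$-invariant, and $X\subseteq G^n$ is closed, then $X\cap\Delta^n$ is an $F^r$-subset of $\Delta^n$ for some $r>0$.
\end{fact}

We use this in the following form. Put $O(a;\delta):=\{F^{\delta\ell}a-a:\ell\geq0\}$. Since $F^\delta-1$ is an isogeny, every cycle is a translate of such a set. By splitting $\ell$ into classes modulo $e$, we can write $O(a;\delta)$ as a finite union of translates of the sets $O(F^{\delta j}a;\delta e)$. So every trace on $\Lambda$ is a finite union of {\em pieces}
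\begin{equation}
\label{piece}
b+O(a_1;\delta)+\cdots+O(a_t;\delta)+H,
\end{equation}
where $b\in\Lambda^n$, $H\leq\Lambda^n$, $a_l\notin G^n(k)$ and $(F^\delta-1)a_l\in\Lambda^n$. Moreover, $\delta$ can be made as divisible as we like. We always take it so that each $Z(a_l)$ is defined over $\mathbb F_{q^\delta}$. The closure of $O(a_l;\delta)$ is then $Z(a_l)-a_l$.

In order to apply Section~\ref{section-recover} we must extract single orbits from the traces. In the next two lemmas we assume that $W=W'\oplus W''$ with $W'$ and $W''$ independent, and that $W'$ is neither linear nor the sum of two nonzero independent submodules. We let $\beta\in\Lambda^n$ be a tuple whose co-ordinates generate $W'$, and we put $Z=Z(\beta)$.

\begin{lemma}
\label{indecomposable}
\begin{itemize}
\item[(a)] The stabiliser of $Z$ in $G^n$ is finite.
\item[(b)] Suppose $Z_1$ and $Z_2$ are irreducible closed subvarieties over $k$ of positive dimension, with $Z_1+Z_2\subseteq Z$. Then $\beta$ is not of the form $y_1+y_2$ with each $y_l\in Z_l$ lying over $W$.
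\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be the identity component of the stabiliser, and take $\phi$ with image $S$ and $\phi^2=m\phi$. The variety $Z(\phi\beta,(m-\phi)\beta)$ lies in $S\times G^n$ and is stable under $S\times0$, so it is $S\times Z((m-\phi)\beta)$. Thus $\phi\beta$ and $(m-\phi)\beta$ generate independent submodules with sum $W'$, and the first is linear. By our assumptions on $W'$ the first is zero. So $S=0$, proving~(a). It follows that $jZ$ has finite stabiliser for every $j\geq1$: if a connected group $S'$ stabilises $jZ$, then $Z+S'$ is irreducible of the same dimension as $Z$, and so equals $Z$.

For~(b), put $d=\dim Z$. If $Y$ and $Y'$ are irreducible and closed, $\dim Y'>0$, and $\dim(Y+Y')=\dim Y$, then $Y'-Y'$ stabilises $Y$, and hence stabilises the closure of any sum in which $Y$ is a summand. In particular $\dim Z_l<d$.

Suppose $\beta=y_1+y_2$ as in the statement. For some $m\geq1$ we can write $my_l=\phi_l\beta+y_l''$, where $\phi_l\in\End(G^n)$, $\phi_1+\phi_2=m$, and $y_l''$ lies over $W''$. By independence $mZ_l\supseteq\phi_lZ+y_l''$. So $\dim\phi_lZ<d$, and $mZ$ contains a translate of $\phi_1Z+\phi_2Z$. As also $mZ\subseteq\phi_1Z+\phi_2Z$, we get $mZ=\overline{\phi_1Z+\phi_2Z}$.

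Iterate this $t=d+1$ times. We find that $m^tZ$ is the closure of a sum in which $\phi_1^i\phi_2^{t-i}Z$ occurs $\binom ti$ times. If $0<i<t$ then $\binom ti>d$. So this summand is a point, for otherwise two consecutive partial sums of its copies would have the same dimension, and $m^tZ$ would have infinite stabiliser. As $\Lambda$ is torsion-free, $\phi_1^i\phi_2^{t-i}\beta=0$ for $0<i<t$. Setting $\beta_l=\phi_l^t\beta$, we obtain
$$m^t\beta=\beta_1+\beta_2,\qquad m^tZ=\overline{Z(\beta_1)+Z(\beta_2)},\qquad\phi_2\beta_1=\phi_1\beta_2=0.$$
For $z_l\in Z(\beta_l)$ we therefore have $\phi_1(z_1+z_2)=mz_1$. So addition has finite fibres on $Z(\beta_1)\times Z(\beta_2)$, and $d=\dim Z(\beta_1)+\dim Z(\beta_2)$. Since $k(\beta_1,\beta_2)$ has transcendence degree $d$, the points $\beta_1$ and $\beta_2$ are algebraically independent. Both dimensions are less than $d$, so both are positive. This decomposes $W'$, a contradiction.
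\end{proof}

\begin{lemma}
\label{visible}
Suppose $\Lambda$ has an automatic presentation in which all traces are regular. Then $pj\mapsto F^{rj}\beta$ is regular for some $r,p\geq1$.
\end{lemma}

\begin{proof}
Write $Z\cap\Lambda^n$ as a union of pieces~(\ref{piece}), with a common $\delta$ such that $Z$ is defined over $\mathbb F_{q^\delta}$. Put $\Phi=F^\delta$; its graph is a trace, so it is regular. The pieces that are not dense in $Z$ lie in a proper closed subset $Z'$. Consider a dense piece. By Lemma~\ref{indecomposable}(a), $H=0$. So $Z=b'+\overline{\sum_lZ(a_l)}$, where $b'=b-\sum_l a_l$. The translations carrying $\overline{\sum_lZ(a_l)}$ onto $Z$ form a finite set defined over $k$, so $b'\in G^n(k)$. Also $t\geq1$, as $\dim Z>0$.

If $t=1$ then the piece is $\{b'+\Phi^\ell a_1:\ell\geq0\}$. As some power of $\Phi$ fixes $b'$, it is contained in finitely many $\Phi$-orbits in $\Lambda^n$. If $t\geq2$ then the piece is contained in the regular set
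$$b+\sum_l\big((Z(a_l)-a_l)\cap\Lambda^n\big).$$
This set contains no $\Phi^j\beta$, by Lemma~\ref{indecomposable}(b) applied to $\Phi^j\beta$ with $Z_1=b'+Z(a_1)$ and $Z_2=\overline{\sum_{l\geq2}Z(a_l)}$. Remove these regular sets, and $Z'$, from $Z\cap\Lambda^n$. What is left is a regular set $Y$ that is contained in finitely many $\Phi$-orbits, and that contains every $\Phi^j\beta$ outside $Z'$.

By noetherianity $\bigcap_{i\geq0}\Phi^{-i}Z'=\bigcap_{i\leq e}\Phi^{-i}Z'$ for some $e$. This set contains no $\Phi^j\beta$, as the orbit of $\Phi^j\beta$ is dense in $Z$. So the regular set $Y'=\Lambda^n\cap\bigcup_{i\leq e}\Phi^{-i}Y$ contains the whole orbit of $\beta$. All eigenvalues of $\Phi$ have modulus greater than one, so every nonzero element of $\Lambda^n$ is fast. By Lemma~\ref{thin}, $Y$ has $O(m)$ elements of length at most $m$. So does $Y'$, since $\Phi$ is regular and injective. Now apply Lemma~\ref{clock}.
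\end{proof}

\begin{theorem}
\label{mlmain}
Suppose $G$ is a semiabelian variety over a finite field and $\Gamma\leq G(\Omega)$ is any finitely generated subgroup. With $E$, $V$ and $W$ as above, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ has an automatic presentation in which $X\cap\Gamma^n$ is regular for every $n$ and every closed $X\subseteq G^n$.
\item There are a decomposition $W=W_0\oplus\cdots\oplus W_s$ into independent submodules, with $s\geq0$ and $W_0$ linear, and an $E$-linear map $\Theta:W\to W$, such that $\Theta(V)\subseteq V$ and $\Theta$ agrees on each $W_i$, $i\geq1$, with some positive power $F^{r_i}$.
\end{enumerate}
\end{theorem}

The $F$-invariant groups of~\cite[Corollary~6.10]{bm} satisfy~(2) with $W_0=0$, $s=1$ and $\Theta=F$.

\begin{proof}
Assume~(2). Let $\chi$ be the characteristic polynomial of $\Theta$ on $W_1\oplus\cdots\oplus W_s$. Keep $\Theta$ on the generalised kernel of $\chi(\Theta)$, and replace it by $2$ on the $\Theta$-invariant complement. The new map is a rational polynomial in the old one, so (2) still holds. We may thus assume that all eigenvalues of $\Theta$ are algebraic integers of modulus greater than one. For this direction we also replace $\Lambda$ by its finite index submodule $\bigoplus_i(\Lambda\cap W_i)$.

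By Theorem~\ref{exist}, the lattice $\Lambda'=\mathbb Z[\Theta]\Lambda\subseteq W$ has an automatic presentation in which all $\Theta$-sets are regular. A subgroup of $(\Lambda')^n$ whose rational span is $\Theta$-invariant has a $\Theta$-invariant subgroup of finite index, and so is regular. This applies to $\Lambda$ and to $\Gamma\cap\Lambda$. It applies also to $S\cap\Lambda^n$ for any algebraic subgroup $S$, because the span of that group is the kernel of a matrix over $E$.

We show that every trace $X\cap\Lambda^n$ is regular. Consider one of its pieces~(\ref{piece}), and let $a$ be one of the $a_l$. The set $O(a;\delta)$ depends only on $(F^\delta-1)a$. So we may assume $a=a^{(0)}+\cdots+a^{(s)}$ with $(F^\delta-1)a^{(i)}\in(\Lambda\cap W_i)^n$, and then $a^{(i)}$ lies over $W_i$. After splitting the piece further, we may assume that every $r_i$ divides $\delta$ and that every $Z(a^{(i)})$ is defined over $\mathbb F_{q^\delta}$. As $W_0$ is linear, $S=Z(a^{(0)})-a^{(0)}$ is an algebraic subgroup. Put
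$$R(a)=(S\cap\Lambda^n)+\sum_{i\geq1}O(a^{(i)};\delta).$$
For $i\geq1$, the set $O(a^{(i)};\delta)$ is a $\Theta$-cycle together with $0$. So $R(a)$ is regular. By independence,
$$O(a;\delta)\subseteq R(a)\subseteq Z(a)-a=\overline{O(a;\delta)}.$$
Hence the regular set $b+\sum_lR(a_l)+(\overline H\cap\Lambda^n)$ contains the piece and is contained in $X\cap\Lambda^n$. So $X\cap\Lambda^n$ is regular.

We now have a presentation of $\Gamma\cap\Lambda$ in which all traces are regular. This subgroup has finite index in $\Gamma$, so we can extend the presentation to $\Gamma$ by adding a letter that records a coset representative. Each trace on $\Gamma$ is a finite union of translates of traces on $\Gamma\cap\Lambda$. This proves~(1).

Conversely, assume~(1). Let $\phi_1=1,\phi_2,\dots,\phi_e$ generate $\End(G)$ additively. The algebraic homomorphism $(x_i)\mapsto N\sum\phi_ix_i$ maps $\Gamma^e$ onto $\Lambda$, and traces pull back to traces under it. So $\Lambda$ has an automatic presentation in which $N\Gamma$ and all traces are regular.

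Write $W$ as a direct sum of as many nonzero independent submodules as possible. Let $W_0$ be the sum of the linear ones, and let $W_1,\dots,W_s$ be the others. For $i\geq1$ choose a tuple $\beta_i$ from $\Lambda$ that generates $W_i$. By Lemma~\ref{visible}, some function $p_ij\mapsto F^{r_ij}\beta_i$ is regular. Replacing each pair $(r_i,p_i)$ by a multiple, and then grouping letters into blocks, we may assume that all the $p_i$ are $1$. Let $\Phi$ be the endomorphism of $U=W_1\oplus\cdots\oplus W_s$ that acts as $F^{r_i}$ on $W_i$. Let $M\leq\Lambda$ be the $\End(G)$-module generated by the co-ordinates of the $\beta_i$. This is a $\Phi$-invariant lattice in $U$. Each of its elements is a sum of homomorphic images of the $\beta_i$, so $j\mapsto\Phi^jx$ is regular for every $x\in M$. Hence~($*$) holds for $M^n\leq\Lambda^n$, for every~$n$.

Choose $g\in(N\Gamma)^n$ whose co-ordinates span $V$. After replacing it by a multiple we have $g=g_0+g_1$, where $g_1\in M^n$, $g_0\in(\Lambda\cap W_0)^n$, and $S:=Z(g_0)$ is an algebraic subgroup. The group
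$$P:=(N\Gamma)^n+(S\cap\Lambda^n)$$
is regular and contains $g_1$. All eigenvalues of $\Phi$ have modulus greater than one. So Lemma~\ref{span}, with $t=0$, yields a finite $D\subseteq M^n$ containing $0$ with $[D^*]_\Phi=M^n$. By Proposition~\ref{evaluate}, the language $\{w\in D^*:[w]_\Phi\in P\}$ is regular. A deterministic automaton for it reaches the same state on $0^j$ and $0^{j+r}$, for some $j\geq0$ and $r\geq1$. Thus
$$\Phi^jx\in P\iff\Phi^{j+r}x\in P\qquad\text{for all }x\in M^n.$$
Some positive multiple of $g_1$ lies in $\Phi^jM^n$, so some positive multiple of $\Phi^rg_1$ lies in~$P$. That is, $z+\Phi^rg_1\in V^n$ for some $z$ in the rational span of $S\cap\Lambda^n$.

The co-ordinates of $g_0$ generate $W_0$. Any algebraic homomorphism $G^n\to G$ that kills $g_0$ kills $S$, and hence kills $z$. So there is an $E$-linear map $W_0\to W$ taking $g_0$ to $z$. Let $\Theta$ be this map on $W_0$, and $\Phi^r$ on $U$. Then $\Theta g=z+\Phi^rg_1\in V^n$, so $\Theta(V)\subseteq V$. This proves~(2).
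\end{proof}

\begin{corollary}
\label{global}
Suppose $\Gamma\leq G(K)$, where $K$ has transcendence degree one over $\mathbb F_q$. Then $\Gamma$ has an automatic presentation in which all traces are regular if and only if $W$ is linear or some positive power of $F$ preserves $\Gamma\otimes\mathbb Q$.
\end{corollary}

\begin{proof}
In this case no two nonzero submodules of $W$ are independent.
\end{proof}

\begin{example}
Let $G$ be an ordinary elliptic curve, let $(P,Q)$ be a generic point of a curve in $G^2$ over $k$ that is not a coset, and let $\Gamma=\mathbb ZP+\mathbb ZQ$. Then $W$ is not linear, and $P$ and $Q$ are linearly independent over $E$. As no positive power of $F$ lies in $\mathbb Q$, none preserves $V$. By Corollary~\ref{global}, no automatic presentation of $\Gamma$ makes all the traces regular.
\end{example}

\begin{example}
Let $G=\mathbb G_m^2\times A^2$, where $A$ is a supersingular elliptic curve on which $F$ acts as the integer $\sqrt q$. Let $\Gamma$ be generated by a single point $(y_1,y_2)$, where $y_1\in\mathbb G_m^2$ and $y_2\in A^2$ are nontorsion and the fields $k(y_1)$ and $k(y_2)$ are algebraically independent over $k$. No positive power of $F$ preserves $V$. But multiplication by $q$ does, and it agrees with $F$ on the submodule generated by $(y_1,0)$ and with $F^2$ on the one generated by $(0,y_2)$. By Theorem~\ref{mlmain}, all traces on $\Gamma$ are regular in a single automatic presentation.
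\end{example}

\bigskip
\end{document}
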